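\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\Hess}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Lam}{\bm{\Lambda}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MXL}{MXL0$^{+}$}
\DeclareMathOperator{\tr}{tr}
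\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An Elementary Proof of Fast Convergence\\
with Zeroth-Order Feedback in Multi-User MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give an elementary proof of the theorem of Bilenne, Mertikopoulos and Belmega that gradient-free matrix exponential learning with callbacks (\MXL) converges at rate $\bigoh(1/\sqrt T)$, in expectation and with high probability.
The argument has two main ingredients:
(\emph{i}) one formula for the Hessian of $\log\tr\exp$, which replaces entropic duality; and
(\emph{ii}) a scalar recursion for the change in throughput between frames.
We obtain the theorem with its original hypothesis and constants.
For the largest admissible step-sizes, the original proof depends on an incorrect norm estimate, and we cover this range with one further inequality for the log-determinant.
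We also quantify the ``small enough'' tolerance in the probability bound, and we show by an example that it cannot always be chosen independently of the horizon.
\end{abstract}

\begin{IEEEkeywords}
Gradient-free optimization; matrix exponential learning; residual feedback; multi-user MIMO networks.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} a multiple-input and multiple-output (MIMO) uplink, throughput depends on how each user spreads its power over its antennas.
Water-filling and matrix exponential learning (MXL) \cite{MM16} optimize this choice, but both require a matrix to be fed back at every frame, which is costly for large arrays.

Bilenne, Mertikopoulos and Belmega \cite{BMB20} showed that one scalar per frame is enough.
In their \MXL{} algorithm, each user perturbs its covariance matrix at random and estimates its gradient from the difference between the last two throughput values.
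Their main theorem \cite[Theorem 4]{BMB20} gives an explicit $\bigoh(1/\sqrt T)$ bound on the optimality gap after $T$ frames.
Its proof passes through the strong convexity of the von Neumann entropy, the calculus of its conjugate, a Fenchel coupling, and a uniform bound on the gradient estimates.

Two estimates in that proof need repair \cite[Appendix B]{BMB20}.
First, a traceless Hermitian matrix of unit Frobenius norm is taken to have operator norm at most $1/2$.
This fails for $\operatorname{diag}(1,-1)/\sqrt2$, and the uniform bound on the gradient estimates is in fact false for some admissible step-sizes.
Second, a query of radius $\delta$ is taken to lie within Frobenius distance $2\delta$ of the iterate, whereas the distance can approach $M\delta$ with $M$ antennas.
The first estimate determines the hypothesis of the theorem, and the second enters its constants.

\paragraph*{\textbf{Contributions and related work}}
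We prove the theorem without changing either its hypothesis or its constants.
Appendices \ref{app:exp}--\ref{app:rate} replace the original argument, as summarized in Table~\ref{tab:overview}.
They use only matrix calculus, the divergence theorem and Hoeffding's lemma.
They form a complete proof when the Lipschitz constant is the usual bound on the gradient, and also when the step-size is at most half of its permitted maximum.
Appendix~\ref{app:full} extends the proof to all admissible parameters, including those for which no uniform bound on the estimates exists.

\begin{table}[t]
\centering
\caption{Overview of the two proofs.}
\label{tab:overview}
\begin{tabular}{lll}
\toprule
\textbf{Step} & \textbf{In \cite{BMB20}} & \textbf{In this paper}\\
\midrule
Exponential map & strong convexity of entropy, Danskin, KKT, conjugacy & one Hessian formula\\
Summation over frames & Fenchel coupling inequalities & Taylor's formula\\
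Size of the estimates & matrix norm recursion, unrolled into products & scalar linear recursion\\
Fluctuations & gradient--bias--noise decomposition, Azuma & one scalar process, Azuma\\
Largest step-sizes & rest on an incorrect norm estimate & mean-square contraction\\
\bottomrule
\end{tabular}
\end{table}

The closest work is \cite{BMB20} itself.
We keep its overall plan, and the idea of bounding each estimate by the preceding one is taken from there.
That idea also underlies the residual feedback method of Zhang et al.\ \cite{ZZJZ22}, who use a second-moment recursion, as we do in Appendix~\ref{app:full}.
Huang and Hu \cite{HH23} study residual feedback in games, Ye and Chang \cite{YC25} sharpen its dimension dependence for unconstrained problems, and Lotidis et al.\ \cite{LMBB23} study payoff-based matrix learning in quantum games.
We know of no other proof of the theorem considered here.

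Several of our tools are classical.
The potential $\log\tr\exp$ is the standard one for matrix multiplicative weights \cite{TRW05,AK07}, and its smoothness was derived from its Hessian by Nesterov \cite{Nes07}.
The use of the divergence theorem for one-point estimators follows \cite{FKM05,BLM18}.
The observation that a gradient taken at a shifted point causes only a second-order error is familiar from inexact oracles \cite{DGN14}.
To our knowledge, Lemma~\ref{lem:ms} and Theorem~\ref{thm:example} are new.

\paragraph*{\textbf{Notation}}
For Hermitian matrices, $\ip{\bA}{\bA'}=\tr(\bA\bA')$, and $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_*$ are the nuclear, Frobenius and operator norms.
Inner products and nuclear norms of profiles $\bQ=(\bQ_1,\dots,\bQ_K)$ are summed over users.
The indices $k,\ell$ refer to users and $t$ to time.
The \emph{spread} of a Hermitian matrix is its largest eigenvalue minus its smallest.

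\section{Problem Statement}

\subsection{Sum-rate maximization}

There are $K$ users. User $k$ has $M_k\ge2$ antennas and a channel matrix $\bH_k\in\mathbb C^{N\times M_k}$, into which we absorb its transmit power.
Let $\cQ_k$ be the set of $M_k\times M_k$ \emph{density matrices}, i.e., positive-semidefinite matrices of unit trace.
The goal is to maximize the concave function
\begin{equation}
R(\bQ)=\log\det\Big(\bI+\sum\nolimits_k\bH_k\bQ_k\bH_k^\dagger\Big)
\end{equation}
over $\cQ=\prod_k\cQ_k$.
We fix a maximizer $\bQ^*$ and write $R^*=R(\bQ^*)$, $d_k=M_k^2-1$, $M=\max_kM_k$ and $d=M^2-1$.

\subsection{Matrix exponential learning with callbacks}

Let $\Lam(\bY)=e^{\bY}/\tr e^{\bY}$, $\bC_k=\bI/M_k$, $r_k=1/\sqrt{M_k(M_k-1)}$ and $r=\min_kr_k$.
The directions $\bZ_{k,t}$ are independent, and $\bZ_{k,t}$ is uniform on the Frobenius unit sphere of the $d_k$-dimensional space of traceless Hermitian matrices.
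Given step-sizes $\gamma_t$ and query radii $\delta_t<r$, the \MXL{} algorithm starts from $\bY_1=0$ and $\hat\bQ_0=\bC$, and iterates
\begin{equation}
\begin{aligned}
\bQ_{k,t}&=\Lam(\bY_{k,t}), &
\bP_{k,t}&=\bQ_{k,t}+(\delta_t/r_k)(\bC_k-\bQ_{k,t}),\\
\hat\bQ_t&=\bP_t+\delta_t\bZ_t, &
D_t&=R(\hat\bQ_t)-R(\hat\bQ_{t-1}),\\
\bV_{k,t}&=(d_k/\delta_t)D_t\bZ_{k,t},\qquad &
\bY_{t+1}&=\bY_t+\gamma_t\bV_t .
\end{aligned}
\end{equation}
The eigenvalues of $\bZ_{k,t}$ are at least $-\sqrt{1-1/M_k}$, so $\bC_k+r_k\bZ_{k,t}\in\cQ_k$.
The query $\hat\bQ_{k,t}$ is a convex combination of this matrix and $\bQ_{k,t}$, and is therefore feasible.
The output is the average $\bar\bQ_T=T^{-1}\sum_{t=1}^T\bQ_t$.

\subsection{Technical preliminaries and notation}

As in \cite{BMB20}, let $L>0$ and $\lambda_{k\ell}$ be any constants such that, on $\cQ$,
\begin{align}
|R(\bQ)-R(\bQ')|&\le L\|\bQ-\bQ'\|,\label{eq:L}\\
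\|\nabla_kR(\bQ_\ell;\bQ_{-\ell})-\nabla_kR(\bQ'_\ell;\bQ_{-\ell})\|_*&\le\lambda_{k\ell}\|\bQ_\ell-\bQ'_\ell\|_2,\label{eq:lambda}
\end{align}
and put $\lambda=K^{-2}\sum_{k,\ell}\lambda_{k\ell}$.
We write $L_0$ for the least constant in \eqref{eq:L}.
The usual choice $L=\max_{k,\bQ}\|\nabla_kR(\bQ)\|_*$ satisfies $L\ge2L_0$, because the gradients are positive-semidefinite and feasible directions are traceless.

For $\gamma,\delta>0$, the \emph{decreasing policy} is $(\gamma_t,\delta_t)=(\gamma,\delta)/\sqrt t$ and the \emph{constant policy} is $(\gamma_t,\delta_t)=(\gamma,\delta)/\sqrt T$.
In both cases we set
\begin{equation}
q=\frac{dLK\gamma}{2\delta},\qquad \kappa=\frac{dL_0K\gamma}{\sqrt2\,\delta}\le\sqrt2\,q .
\end{equation}
The hypothesis of \cite[Theorem 4]{BMB20} then reads
\begin{equation}
q<1\quad\text{and}\quad\delta<r.\tag{Ha}\label{eq:Ha}
\end{equation}

\section{Convergence Rate of \MXL}

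Parts 1 and 2 below are \cite[Theorem 4]{BMB20}.
The final assertion makes its tolerance precise.

\begin{theorem}[Convergence rate of \MXL]\label{thm:main}
Assume \eqref{eq:Ha}.
\begin{enumerate}[1)]
\item Under the decreasing policy, $\E[R^*-R(\bar\bQ_T)]=\bigoh(\log T/\sqrt T)$.
\item Under the constant policy, let
\[
B=\frac{K\log M}{\gamma}+4K^2\lambda\delta+\frac{8Kd\gamma}{[2/(dLK)-\gamma/\delta]^2},
\qquad
C=\frac{2^9dK^2}{[2/(dLK)-\gamma/\delta]^2}.
\]
Then, for every $T\ge1$:
\begin{enumerate}[a)]
\item In expectation,
\begin{equation}\label{eq:mean}
\E[R^*-R(\bar\bQ_T)]\le B/\sqrt T .
\end{equation}
\item In probability, for all sufficiently small $\varepsilon>0$,
\begin{equation}\label{eq:tail}
\Prob\big(R^*-R(\bar\bQ_T)\ge B/\sqrt T+\varepsilon\big)\le\exp(-\varepsilon^2T/C).
\end{equation}
\end{enumerate}
\end{enumerate}
More precisely, there is $c>0$, independent of $T$, such that \eqref{eq:tail} holds
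\begin{enumerate}[(i)]
\item for every $\varepsilon>0$, if $L\ge\sqrt2L_0$ or $q\le1/2$;
\item for $0<\varepsilon\le c$, if $\kappa<1$;
\item for $0<\varepsilon\le c\sqrt{\log(2T)/T}$, in all cases.
\end{enumerate}
\end{theorem}

In words, for any confidence level $1-\alpha$ and all large $T$, the gap is at most $(B+\sqrt{C\log(1/\alpha)})/\sqrt T$ with probability at least $1-\alpha$.
Range (iii) is enough for this conclusion.

The three ranges reflect how one throughput difference feeds into the next: it is amplified by at most $\kappa$ on every sample path, and by at most $q$ in root mean square.
When $\kappa>1$, rare runs of directions can produce very large steps.
Our second result shows that \eqref{eq:tail} would then be false if the tolerance were read as uniform in $T$.

\begin{theorem}[Dependence of the tolerance on $T$]\label{thm:example}
There are a channel with $K=1$, $M=2$, $L=L_0$ and parameters satisfying \eqref{eq:Ha} such that, for each fixed $\varepsilon\in(0,L/2]$, the probability in \eqref{eq:tail} is at least $\exp(-\bigoh(\sqrt T\log T))$ as $T\to\infty$.
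\end{theorem}

\section{Discussion}

The short argument of Appendices \ref{app:exp}--\ref{app:rate} uses only concavity, \eqref{eq:L} and \eqref{eq:lambda}, so it applies to any objective with these properties.
The form of the sum rate is needed only to reach the largest step-sizes allowed by \eqref{eq:Ha}.
We do not know whether \eqref{eq:mean} holds there for general concave objectives.
We have not revisited the other results of \cite{BMB20}, which include almost sure convergence and an asynchronous variant.

\appendix[Technical Proofs]

We write $\E_t$ for expectation given $\bZ_1,\dots,\bZ_{t-1}$, and call a quantity indexed by $t$ \emph{predictable} if these variables determine it.
Two standard facts will be used.
First, if $\bZ$ and $\bU$ are uniform on the unit sphere and the unit ball of an $n$-dimensional Euclidean space, the divergence theorem gives, for $f$ of class $C^1$,
\begin{equation}\label{eq:div}
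n\,\E[f(\bZ)\bZ]=\E[\nabla f(\bU)] .
\end{equation}
Second, if $(X_t)$ is adapted and $|X_t|\le c_t$ with $c_t$ predictable, then for $x,V>0$,
\begin{equation}\label{eq:azuma}
\Prob\Big(\sum\nolimits_{t\le T}(\E_tX_t-X_t)\ge x,\ \sum\nolimits_{t\le T}c_t^2\le V\Big)\le e^{-x^2/(2V)} .
\end{equation}
This is the Azuma--Hoeffding inequality.
By Hoeffding's lemma \cite{Hoe63}, the partial products of $\exp[\eta(\E_tX_t-X_t)-\eta^2c_t^2/2]$ form a supermartingale, and Markov's inequality with $\eta=x/V$ gives \eqref{eq:azuma}.

\subsection{The exponential map}\label{app:exp}

Let $\Phi(\bY)=\log\tr e^{\bY}$, so that $\nabla\Phi=\Lam$, and let $\Hess_\bY$ be its Hessian.
For a density matrix $\bQ$, put $\Var_\bQ(\bA)=\tr(\bQ\bA^2)-(\tr\bQ\bA)^2$.

\begin{lemma}\label{lem:hess}
For Hermitian $\bY,\bA$ and $\bQ=\Lam(\bY)$,
\begin{equation}\label{eq:hess}
0\le\Hess_\bY[\bA,\bA]\le\Var_\bQ(\bA)\le\tfrac14\operatorname{spread}(\bA)^2\le\min\{\|\bA\|_*^2,\tfrac12\|\bA\|_2^2\}.
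\end{equation}
Consequently,
\begin{equation}\label{eq:taylor}
\Phi(\bY+\bA)\le\Phi(\bY)+\ip{\bQ}{\bA}+\tfrac14\|\bA\|_2^2,
\qquad
\|\Lam(\bY+\bA)-\Lam(\bY)\|\le\|\bA\|_2/\sqrt2 .
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $e^\bY$ in the direction $\bA$ is $\int_0^1e^{\tau\bY}\bA e^{(1-\tau)\bY}d\tau$.
Hence, in a basis where $\bQ=\operatorname{diag}(p_i)$,
\[
\Hess_\bY[\bA,\bA]=\sum_{i,j}|A_{ij}|^2\int_0^1p_i^\tau p_j^{1-\tau}d\tau-\Big(\sum_ip_iA_{ii}\Big)^2 .
\]
Keeping only the terms $i=j$ leaves a variance, which is nonnegative.
The inequality $p_i^\tau p_j^{1-\tau}\le\tau p_i+(1-\tau)p_j$ gives the bound $\Var_\bQ(\bA)$.
This is the variance of a distribution on the eigenvalues of $\bA$, so the rest of \eqref{eq:hess} follows.
Taylor's formula gives the first part of \eqref{eq:taylor}.
For the second, Cauchy--Schwarz gives $|\Hess_{\bY+\tau\bA}[\bA',\bA]|\le\|\bA'\|_*\|\bA\|_2/\sqrt2$; integrate over $\tau\in[0,1]$ and maximize over $\|\bA'\|_*\le1$.
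\end{proof}

\subsection{The callback estimator}\label{app:est}

We need a lower bound on the conditional mean of $X_t=\ip{\bV_t}{\bQ^*-\bQ_t}$ and an upper bound on $|D_t|$.
Let $\Delta_t=R^*-R(\bQ_t)$.

\begin{lemma}\label{lem:bias}
$\Delta_t\le\E_tX_t+2K^2\lambda\delta_t(1+\delta_t/r^2)$.
\end{lemma}

\begin{proof}
The offset $R(\hat\bQ_{t-1})$ is predictable, so it does not contribute to $\E_t\bV_{k,t}$.
By \eqref{eq:div}, this mean is the traceless part of an average of $\nabla_kR$ over feasible points whose blocks are within Frobenius distance $\delta_t$ of those of $\bP_t$.
Since $\bQ_k^*-\bQ_{k,t}$ is traceless with nuclear norm at most $2$, \eqref{eq:lambda} gives
\[
\ip{\nabla R(\bP_t)}{\bQ^*-\bQ_t}\le\E_tX_t+2K^2\lambda\delta_t .
\]
Adding the tangent inequalities for $R^*-R(\bP_t)$ and $R(\bP_t)-R(\bQ_t)$ gives
\[
\Delta_t\le\ip{\nabla R(\bP_t)}{\bQ^*-\bQ_t}+\ip{\nabla R(\bQ_t)-\nabla R(\bP_t)}{\bP_t-\bQ_t}.
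\]
Each block of $\bP_t-\bQ_t$ has Frobenius norm at most $\delta_t/r$ and nuclear norm at most $2\delta_t/r$.
By \eqref{eq:lambda}, the last term is therefore at most $2K^2\lambda\delta_t^2/r^2$.
\end{proof}

With the conventions $\bP_0=\bC$ and $\delta_0=\delta_1$, define
\[
a_t=LK\sqrt M\,\delta_t,\qquad b_t=2LK(\delta_t-\delta_{t+1})/r,\qquad
v_t=R(\bP_t)-R(\bP_{t-1}),\qquad u_t=|v_t|+2a_{t-1}.
\]
Both $v_t$ and $u_t$ are predictable, and $v_1=0$.

\begin{lemma}\label{lem:size}
Under either policy, $|D_t|\le u_t$ and $u_{t+1}\le\kappa u_t+2a_t+b_t$.
\end{lemma}

\begin{proof}
Since $\|\bZ_{k,t}\|\le\sqrt M$, we have $|D_t-v_t|\le2a_{t-1}$, which gives the first claim.
Let $f_t(s)$ be the change in $R(\bP_t)$ when each $\bY_{k,t}$ is moved by $s(\gamma/\delta)d_k\bZ_{k,t}$ and $\delta_t$ is held fixed.
Then $f_t(0)=0$, and $f_t$ is $\kappa$-Lipschitz by \eqref{eq:taylor}.
The actual update is $s=D_t$, and replacing $\delta_t$ by $\delta_{t+1}$ changes the rate by at most $b_t$. Thus
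\begin{equation}\label{eq:f}
u_{t+1}\le|f_t(D_t)|+2a_t+b_t,
\end{equation}
and the second claim follows.
\end{proof}

\subsection{Analysis of the \MXL{} algorithm}\label{app:rate}

Put $g_t=du_t/\delta_t$, a predictable upper bound on every $\|\bV_{k,t}\|_2$.
With $h=2dLK\sqrt M$ and $\Gamma=8d^3L^2K^2/(1-q)^2$, we have
\begin{equation}\label{eq:BC}
B=\frac{K\log M}\gamma+4K^2\lambda\delta+\frac{K\gamma\Gamma}4,\qquad C=16K^2\Gamma,\qquad
\Gamma=\frac{2d}{M}\,\frac{h^2}{(1-q)^2}\ge\frac{3h^2}{(1-q)^2}.
\end{equation}

\begin{lemma}\label{lem:rate}
Under the decreasing policy, Part 1 of Theorem~\ref{thm:main} holds if $\sup_t\E g_t^2<\infty$.
Under the constant policy, let $\Gamma_T=T^{-1}\sum_{t\le T}g_t^2$.
Then \eqref{eq:mean} holds if $\E\Gamma_T\le\Gamma$, and for every $\varepsilon>0$,
\begin{equation}\label{eq:tail2}
\Prob\big(R^*-R(\bar\bQ_T)\ge B/\sqrt T+\varepsilon\big)\le e^{-4\varepsilon^2T/C}+\Prob(\Gamma_T>\Gamma).
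\end{equation}
\end{lemma}

\begin{proof}
The potential $\sum_k[\Phi(\bY_{k,t})-\ip{\bY_{k,t}}{\bQ_k^*}]$ starts at no more than $K\log M$.
It is nonnegative, because $\Phi$ dominates the largest eigenvalue.
By \eqref{eq:taylor}, its increment at time $t$ is at most $-\gamma_tX_t+K\gamma_t^2g_t^2/4$. Hence
\begin{equation}\label{eq:regret}
\sum_{t\le T}\gamma_tX_t\le K\log M+\frac K4\sum_{t\le T}\gamma_t^2g_t^2 .
\end{equation}
Also, $R^*-R(\bar\bQ_T)\le T^{-1}\sum_{t\le T}\Delta_t$ by concavity.

For the decreasing policy, \eqref{eq:regret} and Lemma~\ref{lem:bias} give $\sum_{t\le T}\gamma_t\E\Delta_t=\bigoh(\log T)$.
Part 1 follows since $\gamma_t\ge\gamma/\sqrt T$ and $\Delta_t\ge0$.
(Dividing instead by $\sum_{t\le T}\gamma_t$ gives the same rate for the $\gamma_t$-weighted average.)

For the constant policy, the AM--GM inequality gives $B\ge K\sqrt{\Gamma\log M}\ge Kh\sqrt{\log M}\ge2KLd$.
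The gap never exceeds $2KL$, so there is nothing to prove if $T<d$.
If $T\ge d$, then $\delta_t/r^2\le1/(r\sqrt T)\le1$, and \eqref{eq:regret} and Lemma~\ref{lem:bias} yield
\[
R^*-R(\bar\bQ_T)\le\frac B{\sqrt T}+\frac{K\gamma}{4\sqrt T}(\Gamma_T-\Gamma)+\frac1T\sum_{t\le T}(\E_tX_t-X_t).
\]
Taking expectations gives \eqref{eq:mean}.
Two density matrices are at Frobenius distance at most $\sqrt2$, so $|X_t|\le\sqrt2Kg_t$.
Thus \eqref{eq:azuma}, with $x=T\varepsilon$ and $V=2K^2\Gamma T$, gives \eqref{eq:tail2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (i)]
Here either $\kappa\le q$, or $\kappa\le\sqrt2q$ and $q\le1/2$.
In both cases $1-q\le\sqrt3(1-\kappa)$, and in particular $\kappa<1$.
For the decreasing policy, Lemma~\ref{lem:size} reads $u_{t+1}\le\kappa u_t+\bigoh(t^{-1/2})$, so $u_t=\bigoh(t^{-1/2})$ and $g_t$ is uniformly bounded.
For the constant policy, it reads
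\begin{equation}\label{eq:path}
g_1=h,\qquad g_{t+1}\le\kappa g_t+h,
\end{equation}
so $g_t^2\le h^2/(1-\kappa)^2\le\Gamma$.
Lemma~\ref{lem:rate} now gives every claim, for all $\varepsilon>0$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:rate} holds for any $\Gamma\ge h^2$, with $B$ and $C$ defined by \eqref{eq:BC}.
The argument above therefore covers every $\kappa<1$ and every $\varepsilon>0$ if one takes $\Gamma=h^2/(1-\kappa)^2$.
\end{remark}

\subsection{The remaining step-sizes}\label{app:full}

The next lemma improves the factor $1/\sqrt2$ of \eqref{eq:taylor} to $1/2$ in root mean square.

\begin{lemma}\label{lem:ms}
Let $m\ge2$ and $\bA\succcurlyeq0$, and suppose that $\rho(\bQ)=\log\det(\bI+\bA\bQ)$ is $L$-Lipschitz in nuclear norm on the $m\times m$ density matrices.
If $\bZ$ is uniform on the traceless unit sphere, then for every Hermitian $\bY$ and real $s$,
\[
\E\big[\big(\rho(\Lam(\bY+s\bZ))-\rho(\Lam(\bY))\big)^2\big]\le L^2s^2/4 .
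\]
\end{lemma}

\begin{proof}
We may assume $s>0$ and $\bA\ne0$.
Put $n=m^2-1$, and write $[\varphi]=\varphi(\Lam(\bY+s\bZ))-\varphi(\Lam(\bY))$ for a smooth function $\varphi$.
Let $\bU$ be uniform on the traceless unit ball and independent of $\bZ$.

\emph{Step 1: a general bound.}
With $\bY_\tau=\bY+\tau s\bZ$, we have $[\varphi]=\int_0^1\Hess_{\bY_\tau}[\nabla\varphi(\Lam(\bY_\tau)),s\bZ]\,d\tau$.
Cauchy--Schwarz and \eqref{eq:hess} give
\[
[\varphi]^2\le\sup\nolimits_\bQ\Var_\bQ(\nabla\varphi(\bQ))\cdot\ip{s\bZ}{\Lam(\bY+s\bZ)-\Lam(\bY)} .
\]
By \eqref{eq:div}, applied to each coordinate of $\Lam$, the last factor has mean $s^2\,\E\,\Hess_{\bY+s\bU}[\bZ,\bZ]$.
This is at most $s^2/m$, by \eqref{eq:hess} and because unitary invariance gives $\E\bZ^2=\bI/m$. Hence
\begin{equation}\label{eq:general}
\E\big([\varphi]^2\big)\le(s^2/m)\sup\nolimits_\bQ\Var_\bQ(\nabla\varphi(\bQ)).
\end{equation}

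\emph{Step 2: splitting $\rho$.}
Let $\bS=\bA(\bI+\bA)^{-1}$ and $\sigma=\|\bS\|_*\in(0,1)$.
Write $\rho=\psi+\varphi$ with $\psi(\bQ)=\ip\bS\bQ$, and set $2\alpha=\operatorname{spread}(\bS)$ and $2\beta=\sigma^2/(1-\sigma)$.
Let $a_+\ge a_-$ be the extreme eigenvalues of $\bA$, with orthonormal eigenvectors $e_\pm$.
Then $2(\alpha+\beta)=a_+-a_-/(1+a_-)$.
This is the derivative of $\rho$ at $e_-e_-^\dagger$ in the feasible direction $e_+e_+^\dagger-e_-e_-^\dagger$, so $\alpha+\beta\le L$.
By Minkowski's inequality, it suffices to show $\E([\varphi]^2)\le\beta^2s^2/4$ and $\E([\psi]^2)\le\alpha^2s^2/4$.

\emph{Step 3: the nonlinear part.}
Let $\bN=\bI-\bQ$.
Since $\bI+\bA\bQ=(\bI+\bA)(\bI-\bS\bN)$, we have $\nabla\rho=(\bI-\bS\bN)^{-1}\bS$. Therefore
\[
0\preccurlyeq\nabla\varphi=\bS\bN^{1/2}(\bI-\bN^{1/2}\bS\bN^{1/2})^{-1}\bN^{1/2}\bS
\preccurlyeq\frac{\bS\bN\bS}{1-\sigma}\preccurlyeq2\beta(\bI+\bQ)^{-1}.
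\]
For the last inequality, take any vector $x$ and put $y=\bS x/\sigma$. Then $y^\dagger y\le y^\dagger x$, so
\[
y^\dagger\bN y\le2y^\dagger x-y^\dagger(\bI+\bQ)y\le x^\dagger(\bI+\bQ)^{-1}x .
\]
Let $\bG$ be $\nabla\varphi/(2\beta)$ minus its least eigenvalue times $\bI$.
Then $0\preccurlyeq\bG\preccurlyeq(\bI+\bQ)^{-1}$, so $\bG^{1/2}(\bI+\bQ)\bG^{1/2}\preccurlyeq\bI$.
In a basis where $\bG=\operatorname{diag}(\nu_j)$ and $\bQ$ has diagonal entries $p_j$, this gives $\nu_j\le1-p_j\nu_j$.
At most $m-1$ of the $\nu_j$ are nonzero. With $\mu=\sum_jp_j\nu_j$, we obtain
\[
\Var_\bQ(\bG)\le\mu-\sum_j(p_j\nu_j)^2-\mu^2\le\mu-\frac m{m-1}\mu^2\le\frac{m-1}{4m}\le\frac m{16}.
\]
Thus $\Var_\bQ(\nabla\varphi)\le m\beta^2/4$, and \eqref{eq:general} gives the bound for $\varphi$.

\emph{Step 4: the linear part.}
Since $\Var_\bQ(\bS)\le\alpha^2$, \eqref{eq:general} settles the case $m\ge4$.
For $m\le3$, let $\bS_0$ be the traceless part of $\bS$, so that $\|\bS_0\|_2^2=m\Var_{\bI/m}(\bS)\le m\alpha^2$.
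We have $[\psi]=s\int_0^1\Hess_{\bY_\tau}[\bS_0,\bZ]\,d\tau$, and the Hessians have eigenvalues in $[0,1/2]$ by \eqref{eq:hess}. Hence
\[
\big|[\psi]-\tfrac s4\ip{\bS_0}\bZ\big|\le\tfrac s4\|\bS_0\|_2 .
\]
Now square and take expectations.
We have $\E\ip{\bS_0}\bZ^2=\|\bS_0\|_2^2/n$, and \eqref{eq:div} gives $\E([\psi]\ip{\bS_0}\bZ)=(s/n)\,\E\,\Hess_{\bY+s\bU}[\bS_0,\bS_0]\le s\alpha^2/n$. It follows that
\[
\E\big([\psi]^2\big)\le\alpha^2s^2\Big(\frac1{2n}+\frac{m(n-1)}{16n}\Big).
\]
The last factor equals $1/4$ for $m=2$ and $29/128$ for $m=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
Write $f_t(v_t)$ as a sum of $K$ increments by moving one user at a time.
With the other users fixed, the rate at the point $\bP$ is $\log\det(\bW+(1-\delta_t/r_k)\bH_k\bQ_k\bH_k^\dagger)$, where $\bW\succ0$ does not depend on $\bQ_k$ or $\bZ_{k,t}$.
Up to a constant, this is an $L$-Lipschitz function $\rho(\bQ_k)$ with $\bA=(1-\delta_t/r_k)\bH_k^\dagger\bW^{-1}\bH_k$.
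Apply Lemma~\ref{lem:ms} with $s=\gamma d_kv_t/\delta$, conditionally on the past and on the other directions.
Minkowski's inequality then gives $(\E_tf_t(v_t)^2)^{1/2}\le q|v_t|$.
Since $|f_t(D_t)-f_t(v_t)|\le2\kappa a_{t-1}$ and $1+\kappa-q\le\sqrt2$, \eqref{eq:f} yields
\begin{equation}\label{eq:rms}
(\E_tu_{t+1}^2)^{1/2}\le qu_t+2\sqrt2\,a_{t-1}+b_t .
\end{equation}

\emph{Expectation.}
For the decreasing policy, \eqref{eq:rms} gives $(\E u_t^2)^{1/2}=\bigoh(t^{-1/2})$, so Part 1 follows from Lemma~\ref{lem:rate}.
For the constant policy, put $g_*=\sqrt2h/(1-q)$ and $m_t=qg_t+(1-q)g_*$.
By \eqref{eq:rms} and \eqref{eq:path}, which holds for every $\kappa$,
\begin{equation}\label{eq:two}
\E_tg_{t+1}^2\le m_t^2\le qg_t^2+(1-q)g_*^2,\qquad g_{t+1}\le\sqrt2\,m_t .
\end{equation}
Induction and \eqref{eq:BC} give $\E g_t^2\le g_*^2\le\frac23\Gamma$, which proves \eqref{eq:mean}.

\emph{Probability.}
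We first bound $\pi_T=\Prob(\Gamma_T>\Gamma)$.
Let $\xi_t=g_{t+1}^2-\E_tg_{t+1}^2$.
Summing \eqref{eq:two} and using $g_1^2\le(1-q)g_*^2$, we get $(1-q)T(\Gamma_T-g_*^2)\le\sum_{t<T}\xi_t$. Hence
\[
\pi_T\le\Prob\Big(\sum\nolimits_{t<T}\xi_t\ge(1-q)g_*^2T/2\Big).
\]
If $\kappa<1$, then $g_t\le h/(1-\kappa)$, and \eqref{eq:azuma} gives $\pi_T\le e^{-c'T}$ for some $c'>0$ independent of $T$.
In general, choose $p\in(1,2]$ with $2^{p-1}q<1$.
By \eqref{eq:two}, $\E_tg_{t+1}^{2p}\le2^{p-1}m_t^{2p}\le2^{p-1}qg_t^{2p}+2g_*^{2p}$, so $\E|\xi_t|^p$ is bounded uniformly in $t$ and $T$.
Martingale differences satisfy $\E|\sum_t\xi_t|^p\le2\sum_t\E|\xi_t|^p$ for $1\le p\le2$ \cite[Theorem 2]{vBE65}, so $\pi_T=\bigoh(T^{1-p})$.

Now put $x=\varepsilon^2T/C$.
By \eqref{eq:mean} and Markov's inequality, the probability in \eqref{eq:tail} is at most $(1+\sqrt{Cx}/B)^{-1}$.
This is at most $e^{-x}$ on an interval $(0,x_0]$ that depends only on $B$ and $C$.
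For $x\ge x_0$, \eqref{eq:tail2} implies \eqref{eq:tail} as long as $\pi_T\le(1-e^{-3x_0})e^{-x}$.
So \eqref{eq:tail} holds whenever
\[
x\le\max\big\{x_0,\ \log[(1-e^{-3x_0})/\pi_T]\big\}.
\]
The two bounds on $\pi_T$ give ranges (ii) and (iii).
\end{proof}

\subsection{Dependence of the tolerance on the horizon}\label{app:example}

This subsection is not used in the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\eta=10^{-3}$ and $R(\bQ)=\log(1+\eta Q_{11})$, so that $L=L_0=\eta/2$.
Fix $\delta<r$ and choose $\gamma$ so that $\kappa=1.4$; then $q=1.4/\sqrt2<1$.
We take $T$ large and put $\theta=\sqrt2\,\delta/\sqrt T$.

Using the Pauli matrices $\bm\sigma$, write $\bY_t=y_t\cdot\bm\sigma$, $\bZ_t=z_t\cdot\bm\sigma/\sqrt2$ and $\bQ_t=(\bI+x_t\cdot\bm\sigma)/2$.
Then $z_t$ is uniform on the unit sphere of $\mathbb R^3$, $x_t=\tanh(|y_t|)\,y_t/|y_t|$, and the query has coordinates $(1-\theta)x_t+\theta z_t$.
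The rate depends only on the coordinate along $e=(0,0,1)$, with slope in $[L/(1+\eta),L]$.

Let $w_t=y_{t+1}-y_t$ and define the predictable quantity $s_t=(\kappa/L)[R(\bP_t)-R(\hat\bQ_{t-1})]$.
On the ball $|y|\le2\eta$, the Jacobian of $y\mapsto x$ is within $4\eta^2$ of the identity.
So, while the iterates stay in this ball, there are $\kappa_t\in[1.39,1.4]$ with
\begin{equation}\label{eq:lin}
w_t=(s_t+\kappa_t\theta\,e\cdot z_t)z_t,\qquad |s_{t+1}-1.4\,e\cdot w_t|\le0.01|w_t|+1.4\,\theta .
\end{equation}
Put $\omega=(1-q)\eta/20$, and call a state \emph{good} if $|y_t|\le\eta$ and $|s_t|\le\omega$.
The initial state is good.
From a good state, we constrain the directions in three phases, using the fact that the projection of $z_t$ on any axis is uniform on $[-1,1]$.

\emph{Phase 1.}
While $|s_t|<200\theta$, require $\sgn(s_t)\,e\cdot z_t\ge0.95$, with $\sgn0=1$.
This has conditional probability $1/40$.
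By \eqref{eq:lin}, $|w_t|\ge|s_t|+1.3\theta$ and $|s_{t+1}|\ge|s_t|+0.3\theta$.
The phase lasts $\bigoh(1)$ steps, moves $y$ by $\bigoh(\theta)$, and ends with $200\theta\le|s_t|\le\omega$.

\emph{Phase 2.}
While $|y_t|>\eta/4$, require $\sgn(s_t)\,z_t\cdot y_t\le-|y_t|/10$.
Require also that $|e\cdot z_t|$ lie in $[0.8,1]$ if $|s_t|<\omega$, and in $[0.4,0.6]$ otherwise.
By the symmetry $z_t\mapsto-z_t$, this has conditional probability at least $(0.2-0.1)/2=1/20$.
For $|s_t|\ge200\theta$, \eqref{eq:lin} shows that $|w_t|/|s_t|$ is within $0.007$ of $1$, and that $|s_{t+1}/s_t|$ is within $0.03$ of $1.4|e\cdot z_t|$.
The latter ratio thus lies in $[1.09,1.43]$ or in $[0.53,0.87]$, respectively.
Hence $|s_t|$ stays in $[200\theta,1.43\,\omega]$, and it stays above $\omega/2$ after $\bigoh(\log T)$ steps.
Since $|w_t|\le2\omega\le|y_t|/10$, we also have $|y_{t+1}|^2\le|y_t|^2-|w_t||y_t|/10$.
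The phase therefore ends within $\bigoh(\log T)$ steps.

\emph{Phase 3.}
Let the algorithm run for $\lfloor c\sqrt T\rfloor$ steps, where $c>0$ is a small constant.
The quantity $\kappa u_t/L$ dominates $|w_t|$ and $|s_t|$, and at the start of the phase it is at most $|s_t|+\bigoh(\theta)\le2\omega$.
By \eqref{eq:rms}, its conditional mean $j$ steps later is at most $2\omega q^j+\bigoh(\theta)$.
The expected length of the path of $y$ is thus at most $\eta/10+\bigoh(c)\le\eta/4$.
By Markov's inequality, with probability at least $1/2-\bigoh(\theta)\ge1/3$, this length is at most $\eta/2$ and the phase ends with $|s_t|\le\omega$.
The final state is then good.

Each cycle succeeds with conditional probability at least $T^{-\bigoh(1)}$, and $\bigoh(\sqrt T)$ cycles cover the horizon.
So, with probability at least $\exp(-\bigoh(\sqrt T\log T))$, we have $|y_t|\le2\eta$ for all $t\le T$.
On this event, $R^*-R(\bar\bQ_T)\ge(1-2\eta)L/(1+\eta)$, which exceeds $B/\sqrt T+L/2$ for large $T$.
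\end{proof}

\begin{remark}
In this example, keeping $|e\cdot z_t|\ge0.8$ after the first Phase 1 makes $|w_t|$ grow to a constant within $\bigoh(\log T)$ steps.
Hence $\|\bV_t\|_*$ reaches order $\sqrt T$ with positive probability, and \eqref{eq:Ha} does not imply a bound on the estimates that is uniform in $T$.
\end{remark}

\end{document}
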